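\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}

\title{Determination of All 105 MSSM Parameters\\ from Masses, Cross-Sections and Decay Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Global fits to simulated collider data recover about twenty parameters of the Minimal Supersymmetric Standard Model at selected benchmark points, with phases and generation mixing set to zero. We remove these restrictions and replace the numerical search by an explicit inversion. At tree level, and provided the relevant two-body decays are open, we prove that masses, four chargino cross-sections and flavour-tagged partial widths determine all 105 parameters uniquely, outside a set of measure zero. The inversion needs only linear equations, square roots and eigenvalue problems of size at most four. No new CP-odd observable is required, because the CKM phase fixes the signs of all other phases. If the Yukawa couplings of the first two generations are neglected, six phases become unphysical and the other 99 parameters are still unique. The solution is stable against small measurement errors and against sufficiently small radiative corrections. The inputs are more demanding than those of existing fits, and no forecast of experimental precision is made.
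\end{abstract}

\section{Introduction}

Should superpartners be discovered, the origin of supersymmetry (SUSY) breaking will have to be inferred from the soft-breaking Lagrangian. The Minimal Supersymmetric Standard Model (MSSM) adds 105 parameters to those of the Standard Model~\cite{count}. Most of them are mixing angles and phases. An unbiased analysis requires that they can be recovered from data, and that no second parameter point describes the same data.

Bechtle, Desch, Porod and Wienemann~\cite{BDPW} recovered 18 SUSY parameters and the top mass from simulated LHC and ILC measurements, without prior knowledge of their values. They assumed real parameters, no generation mixing and universality of the first two generations, and they located the minimum by simulated annealing at a benchmark point. Later fits~\cite{SFitter,Baer} refined the error treatment or considered other spectra, again with real and flavour-diagonal parameters. Uniqueness is not automatic even then. LHC data leave degenerate solutions~\cite{SFitter,AKTW}, and a 500~GeV ILC separates only about a third of the degenerate pairs studied in~\cite{Berger}.

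Analytic inversions exist for individual sectors~\cite{Kneur}. In particular the chargino and neutralino systems have been solved with phases, up to a sign which calls for a CP-odd measurement~\cite{ChoiC,ChoiN}. Complex third-generation parameters were fitted in~\cite{Bartl}, and flavour-violating squark decays were studied in~\cite{Hurth}. Closest to our treatment of sfermions is the work of Bernigaud and Herrmann~\cite{BH}. They remark that branching ratios should in principle give access to the squark rotation matrix, and they infer the top content of one squark. Rates, however, contain no interference between different final-state flavours, and a unitary matrix larger than $3\times3$ is in general not fixed by the moduli of its entries~\cite{moduli}. We know of no previous uniqueness proof or inversion for the full parameter set.

In this paper we provide both. We use three ideas from other contexts: the linearisation of modulus constraints known from phase retrieval~\cite{Balan}, the infinitesimal rigidity test for unitary matrices~\cite{Tadej}, and the Bloch-sphere proof of Wigner's theorem.

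Section~\ref{sec:proc} outlines the procedure, and Section~\ref{sec:setup} specifies the model and the observables. The results are stated and derived in Section~\ref{sec:results}. Section~\ref{sec:stab} treats uncertainties and higher orders, and Section~\ref{sec:concl} concludes. Four algebraic lemmas are proved in the appendices.

\section{Reconstruction Procedure}\label{sec:proc}

First, $M_1$, $M_2$, $\mu$ and $\tan\beta$ are obtained from observables which do not involve sfermions. Second, decay rates give the components of each sfermion within each generation, up to one phase per state and generation. Third, unitarity fixes these phases, which yields each sfermion mass matrix up to a rephasing of the generations. Finally, the $SU(2)$ relation between up- and down-type squarks fixes the remaining physical phases and removes an overall complex conjugation.

This approach has the following properties:
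\begin{itemize}
\item It needs neither start values nor a scan.
\item Each step finds all solutions of its equations, so that distant degenerate points are excluded as well as nearby ones.
\item The conditions for each step to succeed can be checked on the data.
\end{itemize}

\section{The General MSSM}\label{sec:setup}

\subsection{Assumptions}

We consider the $R$-parity conserving MSSM in the conventions of~\cite{Martin}. The vacuum expectation values $v_u=v\sin\beta$ and $v_d=v\cos\beta$, with $v\simeq174$~GeV, are positive, and so is $M_2$. The parameters $M_1$, $M_3$ and $\mu$ are complex and non-zero. For $f=u,d,e$ the sfermion mass matrix in the super-CKM basis is
\begin{equation}\label{eq:H}
H_f=\begin{pmatrix}
M_{fL}^2+m_f^2+D_{fL} & v_fT_f^\dagger-\mu\, m_f t_f\\
v_fT_f-\mu^* m_f t_f & M_{fR}^2+m_f^2+D_{fR}
\end{pmatrix}.
\end{equation}
Here $m_f$ is the diagonal fermion mass matrix, $v_e=v_d$, $t_u=\cot\beta$ and $t_{d,e}=\tan\beta$. The $D$-terms are $D_{fL}=(I_3-Qs_W^2)m_Z^2\cos2\beta$ and $D_{fR}=Qs_W^2m_Z^2\cos2\beta$. The complex $3\times3$ matrices $T_f$ and the Hermitian matrices $M^2_{fL}$, $M^2_{fR}$ are arbitrary, except that
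\begin{equation}\label{eq:su2}
M_{uL}^2=V M_{dL}^2V^\dagger ,
\end{equation}
where $V$ is the CKM matrix.

These matrices contain $5\cdot9+3\cdot18=99$ real numbers. Two are removed by rephasing the lepton generations, and we identify points related in this way. Together with the eight numbers in $M_1,M_2,M_3,\mu,\tan\beta$ this gives 105 parameters. We also determine $m_A$, which in this count replaces the Standard Model Higgs mass.

Gauge couplings, $v$, fermion masses and $V$ are taken as known. Of their values we use that $s_W^2\notin\{\frac14,\frac38,\frac34\}$, that no entry of $V$ vanishes, that the Jarlskog invariant is non-zero, and that $\|V-\bar V\|\le2|V_{ub}|<0.01$ in the standard parametrisation. A bar denotes complex conjugation.

We denote the chargino masses by $\hat m_j$, the neutralino masses by $m_k$, and the six sfermion masses of a given type by $\tilde m_i$. The index $a=1,2,3$ labels generations. A point is \emph{admissible} if
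\begin{itemize}
\item the masses within each of these sets are positive and distinct;
\item $|\tilde m_i-m_k|>m_{f_a}$ for all $f,i,k,a$, and $|m_{\tilde u_i}-m_{\tilde g}|>m_t$ for all $i$;
\item the $e^+e^-$ energy satisfies $\sqrt s>2\hat m_2$.
\end{itemize}
No mass ordering is assumed. Admissibility is an open condition on the masses alone, so any point with the same masses as an admissible point is admissible.

``Almost every'' refers to Lebesgue or Haar measure. We use repeatedly that a real-analytic function on a connected manifold is non-zero almost everywhere once it is non-zero at one point.

\subsection{Input Observables}\label{sec:obs}

Let $O(\theta)$ collect the following tree-level quantities at the parameter point $\theta$.
\begin{itemize}
\item \textbf{Masses:} those of the charginos, neutralinos, squarks and charged sleptons, of the gluino and of $H^\pm$.
\item \textbf{Cross-sections:} the forward and backward cross-sections for $e^-_Re^+_L\to\tilde\chi_j^-\tilde\chi_j^+$, $j=1,2$, at one energy. As usual, the mass and Yukawa coupling of the beam particles are neglected.
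\item \textbf{Neutralino channels:} the partial width $\Gamma_{iak}$ of $\tilde f_i\to f_a\tilde\chi^0_k$ or of $\tilde\chi_k^0\to\tilde f_i\bar f_a$, whichever is open.
\item \textbf{Gluino channels:} the partial width of $\tilde u_i\to t\tilde g$ or of $\tilde g\to\tilde u_i\bar t$, whichever is open.
\end{itemize}

\section{Results}\label{sec:results}

\begin{theorem}\label{thm:main}
For almost every admissible $\theta$, the equality $O(\theta')=O(\theta)$ implies $\theta'=\theta$. All 105 parameters and $m_A$ are obtained from $O(\theta)$ by solving linear equations, taking square roots and diagonalising matrices of size at most $4\times4$.
\end{theorem}

Only the true point is required to be generic, while the competitor $\theta'$ is arbitrary. The inversion uses interference terms proportional to the Yukawa couplings, which are tiny for light fermions. The next result shows that these terms are essential for six phases only. If the first two fermion generations are massless, with flavour labels and $V$ retained, the right-handed superfields of $e,\mu,u,c,d,s$ can be rephased freely. We then also identify points related by these six rephasings.

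\begin{theorem}\label{thm:massless}
Set the masses and Yukawa couplings of the first two fermion generations to zero. For almost every admissible point, $O$ determines the remaining 99 parameters and $m_A$ uniquely.
\end{theorem}

\subsection{Extraction of the Gaugino and Higgsino Parameters}\label{sec:ino}

This step adapts~\cite{ChoiC,ChoiN}. We arrange it so that the unknown sneutrino mixing does not enter.

Let $(1\pm c_L)/2$ and $(1\pm c_R)/2$ be the wino fractions of the left- and right-handed parts of $\tilde\chi^-_j$, with the upper sign for $j=1$. For right-handed electrons only photon and $Z$ exchange contribute. Their sum couples to a chargino component of wino fraction $w$ with strength
\[
1+\frac{D}{c_W^2}\Big(s_W^2-\frac{1+w}2\Big)=\frac{D}{4c_W^2}\,(\xi+1-2w),
\qquad D=\frac{s}{s-m_Z^2},\quad \xi=1-\frac{4m_W^2}{s}.
\]
Put $g^V_j=\xi\mp(c_R+c_L)/2$ and $g^A_j=\mp(c_R-c_L)/2$. With the chargino velocity $b_j$ and $\sigma_0=(4\pi\alpha^2/3s)(D/4c_W^2)^2$, the standard pair-production formulae read
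\begin{align}
\sigma_j^F+\sigma_j^B&=\sigma_0b_j\big[(3-b_j^2)(g_j^V)^2+2b_j^2(g_j^A)^2\big],\label{eq:tot}\\
\sigma_j^F-\sigma_j^B&=3\sigma_0b_j^2\,g_j^Vg_j^A .\label{eq:fb}
\end{align}
We have $\xi>0$ because $\hat m_2>m_W$. Equation~(\ref{eq:fb}) gives $g_1^Vg_1^A-g_2^Vg_2^A=\xi(c_L-c_R)$ and hence $g_j^A$. Equation~(\ref{eq:tot}) then gives $(g_2^V)^2-(g_1^V)^2=2\xi(c_L+c_R)$. So $c_L$ and $c_R$ are known. The chargino mass matrix implies
\begin{align*}
M_2^2+2m_W^2\sin^2\beta&=\tfrac12\big[(1+c_L)\hat m_1^2+(1-c_L)\hat m_2^2\big],\\
M_2^2+2m_W^2\cos^2\beta&=\tfrac12\big[(1+c_R)\hat m_1^2+(1-c_R)\hat m_2^2\big],\\
M_2^2+|\mu|^2+2m_W^2&=\hat m_1^2+\hat m_2^2,\qquad |\Delta|=\hat m_1\hat m_2,
\end{align*}
where $\Delta=M_2\mu-m_W^2\sin2\beta$. These equations fix $M_2$, $\beta$, $|\mu|$ and $\Re\mu$.

For the neutralino mass matrix $\mathcal M$ put $S=\mathcal M^\dagger\mathcal M$ and $\kappa=m_Z^2s_W^2\sin2\beta$. The invariants $\tr S$, $\tr S^2$ and $\det S$ are
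\begin{align*}
\textstyle\sum_k m_k^2&=|M_1|^2+M_2^2+2|\mu|^2+2m_Z^2,\\
\textstyle\sum_k m_k^4&=|M_1|^4+4m_Z^2s_W^2|M_1|^2+4\kappa\Re(M_1\mu)+\tr S^2\big|_{M_1=0},\\
\textstyle\prod_k m_k^2&=|\mu|^2\,|M_1\Delta-M_2\kappa|^2 .
\end{align*}
The last term in the second line is even in $\Im\mu$ and thus known. We obtain in turn $|M_1|$, $\Re(M_1\mu)$ and $\Re(M_1\Delta)$, and from these $\Re M_1$ and $\Im M_1\Im\mu$.

At every admissible point the pair $(M_1,\mu)$ is therefore fixed up to simultaneous conjugation. We call the two possibilities the true and the conjugate \emph{branch}. In addition $|M_3|=m_{\tilde g}$ and $m_A^2=m_{H^\pm}^2-m_W^2$.

\subsection{Extraction of the Sfermion Mass Matrices}\label{sec:sf}

Write $H_f=\sum_i\tilde m_i^2x_ix_i^\dagger$ with orthonormal $x_i\in\C^6$. Let $x_{ia}\in\C^2$ contain the $L$ and $R$ components of $x_i$ in generation $a$, and define
\[
\rho_{ia}=x_{ia}x_{ia}^\dagger .
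\]
Let $\bar N\mathcal MN^\dagger=\diag(m_k)$ and $y=m_{f_a}/v_f$. Put $h_k=N_{k4}$ for $f=u$ and $h_k=N_{k3}$ otherwise. In terms of the Weyl fermions $f_a,f_a^c$ and $\phi=(\tilde f_{La},\tilde f_{Ra})^T$, the neutralino couplings are $-\chi_kf_a\,\phi^\dagger l_k-\chi_kf_a^c\,r_k^\dagger\phi+\text{h.c.}$ with
\[
l_k=\begin{pmatrix}\sqrt2\,[\,gI_3N_{k2}^*+g'(Q-I_3)N_{k1}^*]\\ y\,h_k^*\end{pmatrix},
\qquad
r_k=\begin{pmatrix}y\,h_k\\-\sqrt2\,g'QN_{k1}\end{pmatrix}.
\]
The two-body widths are linear in $\rho_{ia}$:
\begin{equation}\label{eq:width}
\Gamma_{iak}=C\,\tr(\rho_{ia}K_k),\qquad
K_k=l_kl_k^\dagger+r_kr_k^\dagger-\epsilon\,(l_kr_k^\dagger+r_kl_k^\dagger).
\end{equation}
Here $\epsilon=2m_{f_a}m_k/E$ and $E=\tilde m_i^2-m_{f_a}^2-m_k^2$. With the K\"all\'en function $\lambda$ of the three squared masses, $C=\lambda^{1/2}E/(16\pi\tilde m_i^3)$ for the sfermion decay and $C=-N_c\lambda^{1/2}E/(32\pi m_k^3)$ for the neutralino decay. At an admissible point $C>0$. On each branch the $K_k$ are known.

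\begin{lemma}\label{lem:span}
For almost all $(M_1,M_2,\mu,\beta)$ and all but finitely many values of $\tilde m_i^2$, the real span of $K_1,\dots,K_4$ consists of
\begin{itemize}
\item[(a)] all Hermitian $2\times2$ matrices if $m_{f_a}>0$;
\item[(b)] all real diagonal matrices if $m_{f_a}=0$.
\end{itemize}
If $M_1$ and $\mu$ are restricted to be real, the span consists, in the same sense, of
\begin{itemize}
\item[(c)] all real symmetric matrices if $m_{f_a}>0$.
\end{itemize}
\end{lemma}

A common shift of all squared soft masses shifts every $\tilde m_i^2$ equally. By Fubini's theorem the exceptional points therefore form a null set. Outside it, the linear system~(\ref{eq:width}) yields $\rho_{ia}$ on the true branch. On the conjugate branch $K_k$ is replaced by $\bar K_k$, and the system yields $\bar\rho_{ia}$. The generation-diagonal blocks follow at once, whatever the generation mixing is:
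\begin{equation}\label{eq:block}
(H_f)_{aa}=\sum_i\tilde m_i^2\rho_{ia}.
\end{equation}

The other blocks depend on the relative phases of $x_{i1},x_{i2},x_{i3}$, which cancel in every width. To recover them, call a complex plane $W\subset\C^6$ \emph{separating} if a Hermitian $6\times6$ matrix with range in $W$ is determined by its diagonal. For a vector $z$ in such a plane, the six numbers $|z_i|^2$ give linear equations for the four real coordinates of $zz^\dagger$. They fix $z$ up to a phase.

\begin{lemma}\label{lem:glue}
For almost every pair of orthogonal planes $X,W\subset\C^6$, the space
$\mathcal Z(X,W)=\{z\in\C^6:\diag(z)W\perp X\}$
is a separating plane.
\end{lemma}

Let $X_a$ be the $6\times2$ matrix with rows $x_{ia}^T$; we use the same symbol for its column span. The matrix $(X_1|X_2|X_3)$ is unitary. Factorise each measured $\rho_{ia}$ with an arbitrary phase to obtain trial matrices $\hat X_a$. Choosing the phases of the mass eigenstates suitably, every solution has
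\[
X_3=\hat X_3,\qquad X_a=\diag(z^{(a)})\hat X_a,\qquad |z_i^{(a)}|=1\quad(a=1,2).
\]
Orthogonality requires $z^{(a)}\in\mathcal Z(\hat X_3,\hat X_a)$. This space differs from the one for the true matrices by a diagonal unitary, and on the conjugate branch also by conjugation. It is thus a separating plane for almost every $H_f$. Hence $z^{(a)}$ is found, up to one phase, by linear algebra.

We conclude that any mass matrix compatible with the data has the form
\begin{equation}\label{eq:amb}
P_fH_fP_f^\dagger\quad\text{(true branch)}\qquad\text{or}\qquad P_f\bar H_fP_f^\dagger\quad\text{(conjugate branch)}.
\end{equation}
Here $P_f$ is a diagonal unitary matrix acting equally on the $L$ and $R$ field of each generation. Each $H_f$ separately ranges over all Hermitian matrices, so~(\ref{eq:su2}) does not affect the meaning of ``almost every''.

\subsection{Extraction of the Remaining Phases}\label{sec:phases}

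The matrix $P_e$ is unphysical. The matrices $P_u$ and $P_d$ contain four physical phases, since the convention for $V$ is fixed. Let $\hat A_u$ and $\hat A_d$ be the trial values of $M_{uL}^2$ and $M_{dL}^2$ on a branch. Equation~(\ref{eq:su2}) demands diagonal unitary $3\times3$ matrices $P=\diag(p)$ and $P'=\diag(p')$ with
\begin{equation}\label{eq:match}
P\hat A_uP^\dagger=VP'\hat A_dP'^\dagger V^\dagger .
\end{equation}
Let $e_n$ and $f_n$, $n=1,2$, be unit eigenvectors of $\hat A_d$ and $\hat A_u$ for the two lowest eigenvalues. Generically the eigenvalues are simple and these vectors have no zero entries. Then~(\ref{eq:match}) implies $Pf_n\propto VP'e_n$, that is
\[
p\propto R_np',\qquad R_n=\diag(f_n)^{-1}V\diag(e_n).
\]
So $p'$ is an eigenvector of $R_2^{-1}R_1$.

\begin{lemma}\label{lem:ckm}
For almost every $M^2_{dL}$, equation~(\ref{eq:match}) has no solution on the conjugate branch. On the true branch it has exactly one, up to overall phases of $P$ and $P'$. On both branches $R_2^{-1}R_1$ has three distinct eigenvalues.
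\end{lemma}

There are thus six candidates, and exactly one of them has entries of equal modulus and satisfies~(\ref{eq:match}). It selects the branch and fixes $H_u$, $H_d$ and $H_e$. The soft matrices are read off from~(\ref{eq:H}).

Only $\varphi_3=\arg M_3$ is left. Equation~(\ref{eq:width}) holds for the gluino with a colour factor and with $l=\sqrt2g_s(e^{-i\varphi_3/2},0)^T$, $r=-\sqrt2g_s(0,e^{i\varphi_3/2})^T$. The gluino channels therefore measure
\begin{equation}\label{eq:gluino}
\tr\rho_{i3}+2\epsilon\Re\big[e^{-i\varphi_3}(\rho_{i3})_{RL}\big],\qquad\epsilon\ne0 .
\end{equation}
For almost every $H_u$ the numbers $(\rho_{13})_{RL}$ and $(\rho_{23})_{RL}$ are linearly independent over $\mathbb R$. Two linear equations then give $\cos\varphi_3$ and $\sin\varphi_3$. This proves Theorem~\ref{thm:main}.

\subsection{Reconstruction Without Light Yukawa Couplings}

In the setting of Theorem~\ref{thm:massless}, Lemma~\ref{lem:span} still gives $\rho_{i3}$, but only the diagonal entries of $\rho_{i1}$ and $\rho_{i2}$. We know $X_3$ and the moduli in the other four columns. This turns out to be enough.

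\begin{lemma}\label{lem:moduli}
For almost every unitary $6\times6$ matrix $(u_1,u_2,u_3,u_4|X)$ the following holds. If $(u_1',u_2',u_3',u_4'|X)$ is unitary and each $u_n'$ has the same entrywise moduli as $u_n$, then each $u_n'$ equals $u_n$ up to a phase.
\end{lemma}

We again obtain~(\ref{eq:amb}), now with independent phases for the $L$ and $R$ fields of the light generations. Lemma~\ref{lem:ckm} concerns the $LL$ blocks only. It excludes the conjugate branch and fixes the relative phases of the left-handed squarks. What remains are lepton rephasings and the six rephasings of right-handed fields. Equation~(\ref{eq:gluino}) is unchanged. This proves Theorem~\ref{thm:massless}.

\subsection{The Real Flavour-Diagonal Subspace}

The model fitted in~\cite{BDPW} is a null set in the full parameter space and needs its own statement. Here $V$ may be any unitary matrix, in particular $V=1$, and all fermion masses are non-zero.

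\begin{theorem}\label{thm:real}
Let $\theta$ be an admissible point with real parameters, no generation mixing in the $H_f$, and non-zero stop mixing. Assume that the $K_k$ span the real symmetric matrices for all $f,i,a$. Then no other point of the full complex, flavour-violating MSSM has the same observables.
\end{theorem}

\begin{proof}
The two branches coincide, so a competitor has the same $K_k$. By~(\ref{eq:width}) its matrices satisfy $\Re\rho'_{ia}=\rho_{ia}$. From $\det\rho'_{ia}=\det\rho_{ia}=0$ we get $\Im\rho'_{ia}=0$. Each eigenvector of the competitor therefore lies in a single generation, and~(\ref{eq:block}) gives $H'_f=H_f$. Finally~(\ref{eq:gluino}) fixes $\cos\varphi_3$ to its true value $\pm1$.
\end{proof}

By Lemma~\ref{lem:span}(c) and the shift argument following it, the spanning assumption holds almost everywhere in this subspace, with or without universality. Reality and flavour conservation thus become results of the analysis.

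\subsection{Interpretation of the Results}

If the sfermions are heavier than the neutralinos, and the up-type squarks heavier than the gluino, branching fractions suffice in all three theorems. Equation~(\ref{eq:width}) then involves $\rho_{ia}/\Gamma_i^{\rm tot}$, and $\sum_a\tr\rho_{ia}=1$ fixes the total width.

Two limitations are unavoidable. The six phases lost in Theorem~\ref{thm:massless} are removed by field redefinitions, so the number 99 is optimal. Light-flavour tagging is also necessary in that limit, because untagged rates are invariant under $U(2)$ rotations of $(\tilde u_R,\tilde c_R)$ and of $(\tilde d_R,\tilde s_R)$.

Other limitations come from our choice of observables. All states must be produced and resolved. Light spectra can violate admissibility; at the SPS1a$'$ point of~\cite{BDPW} some top channels are closed. Other measurements that fix $\rho_{ia}$ and $\varphi_3$ can replace such channels, since the proofs use the widths for nothing else. The theorems cover almost all points with arbitrarily small phases and mixings, but the equations can become poorly conditioned there.

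\section{Uncertainties and Higher-Order Corrections}\label{sec:stab}

Near a generic point we remove the unphysical rephasings by making suitable entries of the $H_f$ positive. This defines local coordinates and a distance $\|\theta'-\theta\|$.

\begin{proposition}\label{prop:stab}
In the setting of Theorem~\ref{thm:main} or~\ref{thm:massless}, the Jacobian $J=\partial O/\partial\theta$ has full column rank at almost every admissible $\theta$. For almost every such $\theta$ there are $L,\delta>0$ such that every admissible $\theta'$ with $\|O(\theta')-O(\theta)\|<\delta$ satisfies
\begin{equation}\label{eq:lip}
\|\theta'-\theta\|\le L\,\|O(\theta')-O(\theta)\| .
\end{equation}
\end{proposition}

\begin{proof}
The map $O$ is analytic. If its rank were deficient throughout a connected chart, the constant rank theorem would give fibres of positive dimension through an open set, contradicting uniqueness. So the rank is full almost everywhere, which gives~(\ref{eq:lip}) for $\theta'$ near $\theta$.

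Now let $O(\theta_n)\to O(\theta)$. By Section~\ref{sec:ino}, $\beta$, $M_2$, $|\mu|$ and $|M_1|$ converge, and the masses bound all other parameters. Every limit point has the masses of $\theta$ and is thus admissible. By continuity it has the same observables, so it equals $\theta$. Hence a small $\delta$ forces $\theta'$ to be near $\theta$.
\end{proof}

Consider data $d=O(\theta)+\eta$ and a $\chi^2$ with a fixed positive weight matrix $\Omega$. For small $\eta$, every point that fits at least as well as $\theta$ lies within $\mathcal O(\eta)$ of it, by~(\ref{eq:lip}). There $\chi^2$ is strictly convex. The global minimum is therefore unique and equals
\begin{equation}\label{eq:gn}
\theta+(J^T\Omega J)^{-1}J^T\Omega\,\eta+\mathcal O(\eta^2).
\end{equation}
The inversion of Theorem~\ref{thm:main} extends to such data. One solves the linear systems by least squares, factorises matrices using their leading eigenvector, and keeps the candidate of Section~\ref{sec:phases} that violates its conditions least. These operations are smooth near generic exact data, so the result is $\theta+\mathcal O(\eta)$. Taylor expansion shows that one Gauss--Newton step from there gives~(\ref{eq:gn}), as is usual for one-step estimators~\cite{vdV}. The accuracy of the global fit is thus reached, to first order in the errors, without a search.

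Radiative corrections replace $O$ by $O+\Delta O$. Suppose that $\|\Delta O\|<\delta/2$ on the admissible region considered, and that $\Delta O$ has a Lipschitz constant $\ell<1/L$ within distance $L\delta$ of $\theta$. If $\theta'$ has the same corrected observables, (\ref{eq:lip}) places it in that ball and gives $\|\theta'-\theta\|\le L\ell\,\|\theta'-\theta\|$. Hence $\theta'=\theta$. We have not evaluated these bounds for physical couplings. Independently of them, the solution is unique order by order in any loop expansion with smooth coefficients, because the $n$-th order shift obeys $J\theta^{(n)}=$ (terms fixed by the data and by lower orders).

\section{Conclusions}\label{sec:concl}

Real parameters, flavour conservation and universality are not needed to reconstruct the MSSM Lagrangian. For almost every spectrum with open two-body channels, tree-level masses, chargino cross-sections and partial widths fix all 105 parameters through an explicit inversion. Of these, 99 do not rely on the Yukawa couplings of the light generations. Unitarity supplies the phases between generations, and the CKM matrix supplies the overall sign of CP violation.

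This extends the reconstruction of~\cite{BDPW} to the whole model and proves the absence of degenerate solutions, at the price of a larger set of observables. It does not reduce the error bars obtained there from the smaller set. The precision attainable for a given spectrum and collider requires loop calculations and detector studies.

\appendix

\section{Proof of Lemma~\ref{lem:span}}

Let $\Pi_k$ be the spectral projector of $S$ for $m_k^2$. Then $N^*_{k\alpha}N_{k\gamma}=(\Pi_k)_{\alpha\gamma}$ and $m_kN^*_{k\alpha}N^*_{k\gamma}=(\Pi_k\bar{\mathcal M})_{\alpha\gamma}$. So $K_k$ is a rational function, the same for each $k$, of $m_k^2$, $\tilde m_i^2$, $\sin\beta$, $\cos\beta$ and the real and imaginary parts of $M_1,M_2,\mu$. It is diagonal in case (b) and real in case (c).

Arrange the real coordinates of the $K_k$ in a $4\times4$ matrix. The sum of the squares of its minors of a given size is symmetric in the $m_k^2$, and hence rational in the other variables. It suffices to reach the claimed rank at one point, and we may take $\tilde m_i^2\to\infty$, where $\epsilon=0$.

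Choose $M_1=M_2=M>0$ and $\tan\beta\ne1$. The photino is then an eigenstate, with $K=2e^2Q^2\,\mathbf 1$. The rest of $\mathcal M$, in the basis $(\tilde Z,\tilde H_d,\tilde H_u)$, is
\[
\begin{pmatrix}M&p&q\\p&0&-\mu\\q&-\mu&0\end{pmatrix},\qquad p=m_Z\cos\beta,\quad q=-m_Z\sin\beta .
\]
At $M=0$ its singular values are the moduli of the roots of $x^3-(m_Z^2+|\mu|^2)x-m_Z^2|\mu|\sin2\beta$. These roots are distinct and non-zero and sum to zero, so their moduli are distinct. The four masses are thus distinct and positive for small $M$.

Let $Z_k$ be the zino components of the three states and $g_Z=g/c_W$. Modulo the unit matrix, $K_k$ is described by
\[
(K_k)_{LL}-(K_k)_{RR}=2g_Z^2I_3(I_3-2Qs_W^2)|Z_k|^2,\qquad
(K_k)_{LR}=\sqrt2\,y\,g_ZI_3\,Z_k^*h_k .
\]
The first coefficient is non-zero by our assumption on $s_W^2$. Summing $(|Z_k|^2,Z_k^*h_k)$ with weights $m_k^{2n}$, $n=0,1,2$, gives
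\[
(1,0),\qquad(S_{ZZ},S_{Zh}),\qquad\big((S^2)_{ZZ},(S^2)_{Zh}\big).
\]
The first vector proves (b). In the above basis $S_{12}=Mp-q\mu$, $S_{13}=Mq-p\mu$ and $S_{23}=pq$. So $S_{Zh}\neq0$ for small $M$, which proves (c). Finally
\[
\Im\big[(S^2)_{Zh}S_{Zh}^*\big]=\pm\Im(S_{12}S_{23}S_{31})=\pm Mpq\,(p^2-q^2)\Im\mu .
\]
For $\Im\mu\ne0$ the three vectors are independent over $\mathbb R$, which proves (a). \qed

\section{Proof of Lemma~\ref{lem:glue}}

The space $\mathcal Z$ is the kernel of a $4\times6$ matrix. By Cramer's rule, the conditions that this matrix has rank four and that its kernel is separating follow from the non-vanishing of polynomials in bases of $X$ and $W$ and their conjugates. The pairs of orthogonal planes form a connected manifold, so one example suffices.

Take distinct $\zeta_1,\dots,\zeta_6\in\C$, not all on a circle or line, and put $w_i=\prod_{j\ne i}(\zeta_i-\zeta_j)^{-1}$. Lagrange interpolation gives $\sum_iw_i\zeta_i^n=0$ for $0\le n\le4$. With products of vectors taken entrywise, let $X=\spn(1,\bar\zeta)$ and $W=\spn(w,w\zeta^2)$. These planes are orthogonal. The equations for $\mathcal Z$ are $\sum_iz_iw_i\zeta_i^n=0$ for $0\le n\le3$. They have rank four, so $\mathcal Z=\spn(1,\zeta)$.

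A Hermitian matrix with range in this plane has diagonal entries $t_0+2\Re(t_1\zeta_i)+t_2|\zeta_i|^2$. By the choice of $\zeta$, these all vanish only if $t_0=t_1=t_2=0$. \qed

\medskip
The example also shows that almost every plane is separating.

\section{Proof of Lemma~\ref{lem:ckm}}

Let $A=M_{dL}^2$. Absorbing the unknown rephasings into $P$ and $P'$, we may take $(\hat A_d,\hat A_u)$ to be $(A,VAV^\dagger)$ or its conjugate. Equation~(\ref{eq:match}) then says that $A$ commutes with $G_+=P'^\dagger V^\dagger PV$ on the true branch, and that $\bar A$ commutes with $G_-=P'^\dagger V^\dagger P\bar V$ on the conjugate branch.

If $G_+$ is scalar, then $PV\propto VP'$. As $V$ has no zero entry, $P$ and $P'$ are scalar. The matrix $G_-$ is never scalar, since $V$ and $\bar V$ have opposite non-zero Jarlskog invariants.

Modulo overall phases, $(P,P')$ ranges over a four-dimensional torus. Let $\omega=e^{2\pi i/3}$. At $P=1$, $P'=\diag(1,\omega,\omega^2)$ both $G_\pm$ have simple spectrum, because $\|V^\dagger\bar V-1\|<0.01$. Multiple eigenvalues thus occur on an algebraic subset of dimension at most three. The Hermitian matrices commuting with a non-scalar unitary $3\times3$ matrix form a space of dimension three if its spectrum is simple, and five otherwise. The matrices $A$ that admit an unwanted solution therefore form a semialgebraic set of dimension at most $\max(4+3,\,3+5)=8<9$. This proves the first two claims.

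The matrix $R_2^{-1}R_1$ is similar to $B=V^\dagger\diag(f_2/f_1)V\diag(e_1/e_2)$, in which the rephasings cancel. Its trace is
\[
\tr B=\sum_{a,b}|V_{ab}|^2\,(f_2/f_1)_a\,(e_1/e_2)_b .
\]
Likewise $\tr B^{-1}$ and $\det B$ involve $V$ only through $|V_{ab}|^2$. The two branches thus give conjugate characteristic polynomials, and we may take $f_n=Ve_n$.

The discriminant of $B$ is a holomorphic rational function of $(e_1,e_2)$. Since $U(3)$ is Zariski dense in the complex $3\times3$ matrices, we may test it on arbitrary complex vectors. Take $e_1=(1,t,0)$ and a generic $e_2$. Then $B$ is singular and $Be_2=e_2$, so its eigenvalues are $0$, $1$ and $\tr B-1$. As $t\to-V_{11}/V_{12}$, the first entry of $f_1$ vanishes. The others do not, because each $2\times2$ minor of $V$ has the modulus of an entry of $V$. So $\tr B$ has a pole, near which the eigenvalues are distinct. \qed

\section{Proof of Lemma~\ref{lem:moduli}}

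\paragraph{Step 1: finitely many choices for two columns.}
For fixed $X$, the pairs of orthogonal lines $([u_1],[u_2])$ in $X^\perp$ form a compact manifold of real dimension ten. Let $\Phi$ send a pair to its squared moduli, which also have ten independent components. At a point without zero entries, a vector in the kernel of $d\Phi$ has the form $\delta u_n=i\,d_nu_n$ with $d_n\in\mathbb R^6$ and
\begin{equation}\label{eq:rigid}
d_1u_1\in X^\perp,\qquad d_2u_2\in X^\perp,\qquad u_1^\dagger\big((d_2-d_1)u_2\big)=0 .
\end{equation}
We give a point at which $d_1$ and $d_2$ must be constant. Put
\[
w=(1,1,\omega,\omega,\omega^2,\omega^2),\quad a=(2,1,1,0,1,0),\quad b=(1,0,2,1,1,0),
\]
and take $u_1\propto1$, $u_2\propto w$ and $X^\perp=\spn(1,a,w,bw)$.

The vectors $1,w,\bar w$ span the vectors that are constant on the three consecutive pairs of entries. Taking differences within these pairs shows that both $(1,w,\bar w,a,bw,b\bar w)$ and $(1,w,\bar w,b,aw,a\bar w)$ are bases of $\C^6$. Comparing the real vector $d_1\in\spn(1,a,w,bw)$ with its conjugate gives $d_1=\text{const}+t_1a$ with real $t_1$. In the same way $d_2\in\spn(\bar w,a\bar w,1,b)$ gives $d_2=\text{const}+t_2b$ with real $t_2$. Since $\sum_i a_iw_i=2$ and $\sum_i b_iw_i=2\omega$, the last condition in~(\ref{eq:rigid}) forces $t_1=t_2=0$.

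By analyticity, $d\Phi$ is invertible for almost every $(X,u_1,u_2)$. For almost every $X$, preimages of null sets under $\Phi$ are therefore null. By Sard's theorem and compactness, the fibre through almost every $([u_1],[u_2])$ is finite.

\paragraph{Step 2: generic properties of the remaining plane.}
Let $W$ be the orthogonal complement of $X,u_1,u_2$. Almost always, $W$ and $\spn(u_1,u_2)$ are separating, and no non-zero vector of $W$ has two zero entries. For diagonal unitary $Z$ we claim that, almost always,
\begin{itemize}
\item[(i)] $ZW\perp X$ only if $Z$ is scalar;
\item[(ii)] $Z\bar W\perp X$ never holds.
\end{itemize}
Claim (i) follows from Lemma~\ref{lem:glue}. For (ii), fix $W$. The planes $X\perp W$ form a family of real dimension eight, and a violation requires $X\subset(W+Z\bar W)^\perp$. We count such planes, taking $Z$ modulo scalars.

If $W\cap Z\bar W=0$, then $Z$ determines $X$, which gives dimension at most five. Otherwise $Z\bar u\in W$ for some non-zero $u\in W$. Since $W$ is separating, $Z\bar u\propto u$. The line $[u]$ then determines $Z$, except for six lines with a zero entry, where one phase stays free. Such $Z$ form a family of dimension at most two. An invertible antilinear map cannot preserve every line of a plane, so the intersection has complex dimension one. Then $X$ is a plane in a three-dimensional space and has four real parameters. The total is at most six. Both counts are below eight, which proves (ii).

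\paragraph{Step 3: the third column removes the ambiguity.}
Fix $(X,u_1,u_2)$ with all these properties. The line $[u_3]$ is still free on the Bloch sphere of $W$. Take one of the finitely many candidates $([u_1'],[u_2'])$, with complementary plane $W'$. Suppose that, for a set of $[u_3]$ of positive measure, $W'$ contains a vector with the moduli of $u_3$.

Let $\Lambda$ and $\Lambda'$ send Hermitian matrices with range in $W$ and $W'$, respectively, to their diagonals. The projectors $u_3u_3^\dagger$ in that set span the four-dimensional domain of the injective map $\Lambda$. So $\Lambda'$ has the same image as $\Lambda$ and is injective too. The map $\mathcal R=\Lambda'^{-1}\Lambda$ preserves the trace. The determinant of $\mathcal R(u_3u_3^\dagger)$ on $W'$ vanishes on a set of positive measure, hence on the whole sphere.

Thus $\mathcal R$ induces an invertible affine map from one Bloch sphere to the other, and such a map is orthogonal. It comes from a unitary or antiunitary map $W\to W'$ which preserves the modulus of every coordinate. Two linear functionals of equal modulus differ by a phase, so $W'=ZW$ or $W'=Z\bar W$ with $Z$ diagonal and unitary. By (i) and (ii), $W'=W$. Then $\spn(u_1',u_2')=\spn(u_1,u_2)$. This plane is separating, so the candidate is the true pair.

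Each of the finitely many false candidates therefore survives only for a null set of $[u_3]$. For the true pair, $u_3'$ and $u_4'$ lie in the separating plane $W$ and are fixed up to phases by their moduli. The exceptional set is semialgebraic, hence measurable, and Fubini's theorem completes the proof. \qed

\end{document}
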